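\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym}

\title[Partially commuting elements in reductive groups]{Partially commuting
elements in reductive groups and their maximal compact subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\AC{\mathcal{AC}}
\def\O{\mathcal{O}}
\def\B{\mathcal{B}}
\def\git{/\!\!/}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
Florentino and Lawton conjectured that the character variety of a
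right-angled Artin group in a complex reductive group $G$ deformation
retracts onto its character variety in a maximal compact subgroup. Pettet
and Souto raised the analogous question for spaces of homomorphisms. Both
statements are shown to be false, already for the group of the pentagon.
For connected $G$, they hold for all right-angled Artin groups exactly when
$[G,G]$ is a product of copies of $SL_2(\C)$. They hold for every $G$ when
the defining graph is chordal.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive algebraic group and $K\subset G$ a maximal
compact subgroup. A finite simple graph $\Gamma$ with vertex set $V$ defines
the right-angled Artin group $A_\Gamma$, which has a generator for each
vertex and a commutation relation for each edge. Thus $\Hom(A_\Gamma,G)$ is
the subspace of $G^V$ formed by the tuples that commute along the edges of
$\Gamma$. These spaces interpolate between $G^n$ and the space of commuting
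$n$-tuples. For a finitely generated group $A$ there are inclusions
\[
\Hom(A,K)\subset \Hom(A,G),\qquad \Rep(A,K)\subset\Rep(A,G),
\]
where $\Rep(A,K)=\Hom(A,K)/K$ and $\Rep(A,G)=\Hom(A,G)\git G$. Following
\cite{FL3}, $A$ is called \emph{$G$-flawed} if $\Rep(A,K)$ is a strong
deformation retract of $\Rep(A,G)$, and \emph{flawed} if this holds for
every $G$.

\medskip

Florentino and Lawton proved that free groups \cite{FL1} and abelian groups
\cite{FL2} are flawed. Pettet and Souto \cite{PS} proved that $\Hom(\Z^n,K)$
is a strong deformation retract of $\Hom(\Z^n,G)$, and Bergeron
\cite{Bergeron} extended both kinds of retraction to nilpotent groups. In
contrast, closed hyperbolic surface groups are not flawed \cite{BF}. The
question for right-angled Artin groups was raised in \cite{PS} for spaces of
homomorphisms, and Florentino and Lawton conjectured that all such groups
are flawed; see \cite{FL3}. That paper proves that free products of
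nilpotent groups are flawed and gives further evidence for the conjecture,
including the case of star graphs. No counterexample appears to have been
recorded.

\medskip

On the other hand, Adem, Cohen and G\'omez \cite{ACG}, building on
\cite{BFM}, described the commuting tuples in central products of special
unitary groups. They lift a tuple to the universal cover and record its
matrix of commutators, which is locally constant. They then use the rigidity
of a pair with nontrivial central commutator to describe the resulting
pieces. For $\Z^n$, one such pair determines the whole tuple up to finitely
many choices.

\medskip

Here that method is applied along the edges of a graph. Each edge is still
rigid, but consecutive edges can turn about their common vertex. Around a
cycle this produces a space of right-angled polygons, whose real and complex
points have different topology as soon as there are five sides. Smith theory
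carries the discrepancy to almost every reductive group. Call an induced
cycle of length at least five in a graph a \emph{long hole}. The main result
is the following.

\begin{theorem}\label{main theorem}
Let $G$ be a connected complex reductive group and let $\Gamma_0$ be any
graph with a long hole. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $[G,G]$ is isomorphic to $SL_2(\C)^r$ for some $r\ge 0$.
\item[(b)] For every graph $\Gamma$, the space $\Hom(A_\Gamma,K)$ is a
$K$-equivariant strong deformation retract of $\Hom(A_\Gamma,G)$.
\item[(c)] Every right-angled Artin group is $G$-flawed.
\item[(d)] $\Hom(A_{\Gamma_0},K)$ and $\Hom(A_{\Gamma_0},G)$ have the same
mod $2$ Betti numbers.
\end{enumerate}
If they fail, then the free product of $A_{\Gamma_0}$ with a free group of
sufficiently large rank is not $G$-flawed.
\end{theorem}

A case of particular interest is $G=GL_N(\C)$ with $N\ge 3$ and $\Gamma_0$
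the pentagon. Here $\Hom(A_{\Gamma_0},G)$ is path-connected, because each
coordinate $x$ can be moved to the identity through invertible polynomials
in $x$. Nevertheless it is not homotopy equivalent to
$\Hom(A_{\Gamma_0},U(N))$, by any map.

\medskip

Fixing the graph instead of the group leads to the second result. Recall
that a graph is \emph{chordal} if it has no induced cycle of length at least
four.

\begin{theorem}\label{second theorem}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item[(a)] If $\Gamma$ is chordal, then $\Hom(A_\Gamma,K)$ is a
$K$-equivariant strong deformation retract of $\Hom(A_\Gamma,G)$ for every
complex reductive group $G$, connected or not. Moreover $A_\Gamma$ is
flawed.
\item[(b)] If $\Gamma$ has a long hole, then $A_\Gamma$ is not
$PGL_2(\C)$-flawed.
\end{enumerate}
In particular, if $\Gamma$ has no induced cycle of length four, then
$A_\Gamma$ is flawed if and only if $\Gamma$ is chordal.
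\end{theorem}

Part (a) covers all forests, as well as the free and free abelian cases
above. Graphs that have an induced square but no long hole are not
classified here; Proposition \ref{prism} shows that the retraction can fail
for them too.

\medskip

Two further ideas come from earlier work. Kapovich and Millson \cite{KM}
used commuting involutions in $PO(3)$ to realize projective incidence
relations in representation varieties of Artin groups that are not
right-angled. The positive results below use the Jordan decomposition, as
does \cite{PS}, although the argument is organized differently.

\begin{notation*}
Graphs are finite and simple, and varieties carry the Euclidean topology.
The groups $SL_2$, $PGL_2$, $Sp_4$ and $GL_N$ are complex. A pair of spaces
$(X,Y)$ is called \emph{acyclic} if $H_*(X,Y;\F_2)=0$. The centralizer of
$H$ in $G$ is written $Z_G(H)$, and $G^0$ is the identity component of $G$.
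\end{notation*}

\section{Almost commuting elements along a graph}\label{section almost}

The following standard facts are used throughout.

\begin{enumerate}
\item[(F1)] Suppose that a compact Lie group $H$ acts semialgebraically on a
semialgebraic set $X$, and that $Y\subset X$ is compact, invariant and
semialgebraic. Then $X$ has an equivariant strong deformation retraction
onto a semialgebraic finite $H$-CW complex that contains $Y$ as a subcomplex
\cite{ParkSuh}.
\item[(F2)] For an affine $G$-variety $X$, the natural map
$X/K\to X\git G$ is a homotopy equivalence \cite{Schwarz}.
\item[(F3)] If a finite $2$-group $P$ acts on an acyclic pair $(X,Y)$ as in
(F1), then $(X^P,Y^P)$ is acyclic \cite[Chapter III]{Bredon}.
\item[(F4)] If $\tilde X\to X$ is a regular covering whose group is a finite
$2$-group $P$, and $\tilde Y$ is the preimage of $Y$, then $(X,Y)$ is
acyclic if and only if $(\tilde X,\tilde Y)$ is. One direction holds because
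$\F_2[P]$ is an iterated extension of trivial modules. The other follows
from the spectral sequence of the covering.
\item[(F5)] Tuples in $K$ that are conjugate under $G$ are conjugate under
$K$. For $H\subset K$, the group $Z_G(H)$ is reductive with maximal compact
subgroup $Z_K(H)$. Both assertions follow from the polar decomposition.
\end{enumerate}

\begin{definition}
Let $Z\subset G$ be a finite central subgroup. Let $C$ assign an element
$c_{vw}\in Z$ to each ordered pair of adjacent vertices of $\Gamma$, with
$c_{wv}=c_{vw}^{-1}$. Define
\[
\AC_G(\Gamma,C)=\{x\in G^V~|~[x_v,x_w]=c_{vw}\text{ for all adjacent }v,w\},
\]
and let $\Hom(A_\Gamma,G/Z)_C$ be its image in $(G/Z)^V$.
\end{definition}

Commutators of lifts do not depend on the lifts and vary continuously. So,
just as in \cite[Section 2]{ACG}, there is a decomposition into invariant
open and closed subspaces
\begin{equation}\label{decomposition}
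\Hom(A_\Gamma,G/Z)=\bigsqcup_C\Hom(A_\Gamma,G/Z)_C ,
\end{equation}
and $\AC_G(\Gamma,C)\to\Hom(A_\Gamma,G/Z)_C$ is a regular covering with
group $Z^V$.

\medskip

For the rest of this section $G=SL_2$, $Z=\{\pm1\}$, the graph is the cycle
$\Gamma_n$ with vertex set $\Z/n$ for some $n\ge3$, and every $c_{vw}$ is
$-1$. Write $\AC_n(\C)$ for the corresponding space and $\AC_n(\R)$ for its
intersection with $SU(2)^n$. Let $\O_n(\C)$ and $\O_n(\R)$ be their images
in $PGL_2^n$.

Identify $\mathfrak{sl}_2$ with $\C^3$ so that $\mathfrak{su}(2)=\R^3$ and
$-\frac12\tr(xy)$ is the standard bilinear form. Then $PGL_2=SO_3(\C)$ and
$PU(2)=SO_3(\R)$. For $F=\R$ or $\C$, let $\Omega(F)$ be the space of
nonisotropic lines in $F^3$. Let $E\cong(\Z/2)^2$ be the group of diagonal
matrices in $SO_3(\R)$.

\begin{lemma}\label{polygons}
There is an equivariant identification
\[
\O_n(F)=\{(p_i)\in\Omega(F)^{\Z/n}~|~p_i\perp p_{i+1}\text{ for all }i\}.
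\]
If $S_n(F)$ is the subspace where $p_1$ and $p_2$ are the first two
coordinate axes, then $\O_n(F)=SO_3(F)\times_E S_n(F)$.
\end{lemma}
\Proof If $x,y\in SL_2$ anticommute, then $x$ is conjugate to $-x$, so
$\tr x=0$; likewise $\tr y=0$. Traceless matrices satisfy
$xy+yx=\tr(xy)\cdot1$ and $\det x=-\frac12\tr(x^2)$. Hence anticommuting
pairs in $SL_2$ are the same as orthogonal pairs of unit vectors, and unit
vectors up to sign are the same as nonisotropic lines. Finally, $SO_3(F)$
acts transitively on orthogonal pairs in $\Omega(F)$ with stabilizer $E$.
This is the case $p=2$ of the rigidity of pairs used in \cite{ACG}.
\qed

\begin{proposition}\label{euler}
The Euler characteristics of these spaces satisfy
\[
|\chi(S_n(\R))|=1,\qquad
|\chi(S_n(\C))|=2\left\lfloor\frac{n-1}{2}\right\rfloor-1 .
\]
In particular they are different for $n\ge5$.
\end{proposition}
\Proof The proof uses integration with respect to the compactly supported
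Euler characteristic $\chi_c$ of semialgebraic sets \cite{Viro}. Recall that
$\chi_c=\chi$ for compact sets and for complex varieties.

For $p,q\in\Omega(F)$, let $w_k(p,q)$ be $\chi_c$ of the space of sequences
$p=r_0\perp r_1\perp\dots\perp r_k=q$ in $\Omega(F)$. Then $\chi(S_n(F))$ is
the value of $w_{n-1}$ at an orthogonal pair. By Fubini's theorem
$w_{k+1}=Tw_k$, where
\[
(Tf)(p,q)=\int_{\{r\in\Omega(F)\,|\,r\perp p\}}f(r,q)\,d\chi_c(r).
\]
Let $\delta$, $\omega$ and $\tau$ be the characteristic functions of the
following mutually exclusive conditions: $p=q$; $p\perp q$; and $p+q$ is a
degenerate plane. Thus $w_1=\omega$, and $\tau=0$ when $F=\R$.

The domain of integration is a circle or a copy of $\C^*$, so $\chi_c$
vanishes on it. If $p\ne q$, the only line orthogonal to both is
$(p+q)^\perp$, and it is isotropic exactly when $\tau(p,q)=1$. Therefore
\begin{equation}\label{rules}
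T1=0,\qquad T\delta=\omega,\qquad T\omega=1-\delta-\tau .
\end{equation}
For $F=\R$ this gives $w_2=1-\delta$ and $w_{k+2}=-w_k$ for $k\ge1$, which
proves the first formula.

Now take $F=\C$. Let $c_1,c_2$ be the two isotropic lines in $q^\perp$. The
degenerate planes containing $q$ are $c_1^\perp$ and $c_2^\perp$. They meet
in $q$, and $c_j$ is the only isotropic line in $c_j^\perp$. Hence
$(T\tau)(p,q)$ is the number of nonisotropic lines other than $q$ among the
lines $\ell_j=c_j^\perp\cap p^\perp$.

If $p\perp q$, then $\ell_1=\ell_2=q$. Otherwise $\ell_1$, $\ell_2$ and $q$
are distinct, and $\ell_j$ is isotropic exactly when $p\subset c_j^\perp$.
This happens for both $j$ if $p=q$, for one $j$ if $\tau(p,q)=1$, and for
neither in the remaining case. So
\begin{equation}\label{rule tau}
T\tau=2(1-\delta-\omega)-\tau .
\end{equation}
From (\ref{rules}) and (\ref{rule tau}) it follows by induction that, for
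$j\ge1$,
\[
w_{2j}=(2j-1)(1-\delta)-j\tau,\qquad
w_{2j+1}=\omega-2j(1-\delta)+j\tau .
\]
At an orthogonal pair these take the values $2j-1$ and $1-2j$.
\qed

\medskip

For the pentagon, $\chi(S_5(\R))=-1$ and $\chi(S_5(\C))=3$. The threshold
$n=5$ has a geometric meaning. Every homomorphism in $\O_n(\C)$ factors
through the right-angled Coxeter group of $\Gamma_n$, which is the
reflection group of a compact hyperbolic polygon exactly when $n\ge5$.

\begin{proposition}\label{cycle}
Suppose that $n\ge5$.
\begin{enumerate}
\item[(a)] Neither $(\O_n(\C),\O_n(\R))$ nor $(\AC_n(\C),\AC_n(\R))$ is
acyclic.
\item[(b)] The spaces $\O_n(\C)\git PGL_2$ and $\O_n(\R)/PU(2)$ have
different Euler characteristics.
\end{enumerate}
\end{proposition}
\Proof By (F4) and Lemma \ref{polygons}, if either pair in (a) is acyclic
then so is
\[
(SO_3(\C)\times S_n(\C),\ SO_3(\R)\times S_n(\R)).
\]
The inclusion $SO_3(\R)\subset SO_3(\C)$ is a homotopy equivalence. So
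$(S_n(\C),S_n(\R))$ is acyclic by the K\"unneth theorem, contradicting
Proposition \ref{euler}.

The spaces in (b) are $S_n(\C)/E$ and $S_n(\R)/E$, and
\[
\chi(S_n(F)/E)=\frac14\sum_{e\in E}\chi(S_n(F)^e).
\]
It is therefore enough to show that $\chi(S_n(F)^e)$ is independent of $F$
when $e\ne1$. Such an $e$ is the half turn about a coordinate axis $\ell$.
Its fixed set in $\Omega(F)$ is the disjoint union of the point $\ell$ and
the set $D(F)$ of nonisotropic lines in $\ell^\perp$.

Decompose $S_n(F)^e$ according to the set $I$ of indices with $p_i=\ell$.
Along each component of $\Gamma_n-I$ the lines $p_i$ lie in $D(F)$, and each
determines the next. Whether the piece indexed by $I$ is empty depends only
on $I$, $\ell$ and $n$. A nonempty piece is a product of copies of $D(F)$,
one for each component of $\Gamma_n-I$ that avoids the vertices $1$ and $2$.
Since $\chi(D(\R))=\chi(D(\C))=0$, the claim follows.
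\qed

\section{Graphs with a long hole}\label{section holes}

This section transfers Proposition \ref{cycle} to other reductive groups.

\begin{definition}
A complex reductive group $G$ is \emph{$\Gamma$-good} if the pair
$(\Hom(A_\Gamma,G),\Hom(A_\Gamma,K))$ is acyclic.
\end{definition}

This does not depend on $K$, since maximal compact subgroups are conjugate.

\begin{lemma}\label{descent}
Suppose that $G$ is $\Gamma$-good.
\begin{enumerate}
\item[(a)] $G$ is $\Delta$-good for every induced subgraph $\Delta$ of
$\Gamma$.
\item[(b)] If $P$ is a finite $2$-group of algebraic automorphisms of $G$,
then $(G^P)^0$ is $\Gamma$-good.
\end{enumerate}
\end{lemma}
\Proof Part (a) holds because $A_\Delta$ is a retract of $A_\Gamma$. For
(b), choose a maximal compact subgroup of $G\rtimes P$ that contains $P$.
Its intersection $K$ with $G$ is $P$-invariant, and by the polar
decomposition $G^P$ is reductive with maximal compact subgroup $K^P$. Since
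$\Hom(A_\Gamma,G)^P=\Hom(A_\Gamma,G^P)$, and likewise for $K$, the group
$G^P$ is $\Gamma$-good by (F3). The homomorphisms with values in $(G^P)^0$
form an open and closed subspace, so $(G^P)^0$ is $\Gamma$-good as well.
\qed

\medskip

Say that a group is \emph{reached} from $G$ if it is obtained by finitely
many operations of the form $G\mapsto(G^P)^0$, with $P$ a finite $2$-group.

\begin{lemma}\label{reduction}
Let $G$ be connected, and suppose that $[G,G]$ is not a product of copies of
$SL_2$. Then $PGL_2$ or $Sp_4$ is reached from $G$.
\end{lemma}
\Proof Every Levi subgroup $L$ is reached from $G$. Indeed, $L$ is the
centralizer of a torus $S$, and hence of the group of elements of order
dividing $2^j$ in $S$, for large $j$.

If the center of $[L,L]$ has exponent at most $2$, then $[L,L]$ is also
reached. In this case the rule $zg\mapsto z^{-1}g$, for $z\in Z(L)^0$ and
$g\in[L,L]$, is a well defined automorphism of $L$ of order at most $2$. Its
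fixed group has identity component $[L,L]$.

Consider next the central products
\[
H_m=SL_2^m/\langle(-1,\dots,-1)\rangle,
\]
which are the complexifications of the groups $G_{m,2}$ of \cite{ACG}. For
$m\ge2$, exchanging the first two factors is an involution of $H_m$ whose
fixed group has identity component $H_{m-1}$. So $H_1=PGL_2$ is reached from
every $H_m$. There are now three cases.

\medskip

$\bullet$ {\bf Case 1}. Suppose that the Dynkin diagram of $G$ has a simple
edge, and let $L$ be the corresponding Levi subgroup, of semisimple type
$A_2$. A Chevalley involution of $L$ acts by $-1$ on the center of the Lie
algebra and, up to conjugacy, by $X\mapsto-X^t$ on $\mathfrak{sl}_3$. The
identity component of its fixed group is the image of
$SO_3(\C)\subset SL_3(\C)$ in $L$. This image is isomorphic to $PGL_2$,
since $SO_3(\C)$ meets the center of $SL_3(\C)$ trivially.

\medskip

$\bullet$ {\bf Case 2}. Suppose that the diagram has a component of type
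$B_2$ or $G_2$. Then the derived group of the corresponding Levi subgroup is
reached, and it is $Sp_4$, $SO_5(\C)$ or $G_2$. Each of the last two groups
contains an involution whose centralizer has identity component
$SO_4(\C)\cong H_2$.

\medskip

$\bullet$ {\bf Case 3}. Otherwise every component has type $A_1$, and
$[G,G]=SL_2^r/C$ for a nontrivial subgroup $C\subset\{\pm1\}^r$. Choose
$c\in C-\{1\}$ with minimal support, say of size $m$. No other nontrivial
element of $C$ is supported in these $m$ factors. The corresponding Levi
subgroup therefore has derived group $H_m$, whose center has exponent at
most $2$.
\qed

\begin{lemma}\label{base}
For $n\ge5$, neither $PGL_2$ nor $Sp_4$ is $\Gamma_n$-good.
\end{lemma}
\Proof For $PGL_2$ this follows from (\ref{decomposition}) and Proposition
\ref{cycle}(a).

Let $Sp_4$ act on $\C^2\otimes\C^2$, with the tensor product of the standard
alternating form and the standard symmetric form, and take
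$K=Sp_4\cap U(4)$. The real orthogonal matrices
\[
a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
b=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad ab
\]
anticommute pairwise. A cycle can be colored with three colors, so one can
choose $\sigma_v\in\{a,b,ab\}$ for each vertex $v$ so that adjacent vertices
receive different matrices. Define signs by
$a\sigma_va=\alpha_v\sigma_v$ and $b\sigma_vb=\beta_v\sigma_v$. The maps
\[
(x_v)\mapsto(\alpha_v(1\otimes a)x_v(1\otimes a)),\qquad
(x_v)\mapsto(\beta_v(1\otimes b)x_v(1\otimes b))
\]
are commuting involutions of $\Hom(A_{\Gamma_n},Sp_4)$, and they preserve
$\Hom(A_{\Gamma_n},K)$.

A tuple is fixed by both exactly when each $x_v(1\otimes\sigma_v)^{-1}$
commutes with $1\otimes a$ and $1\otimes b$, that is, when
$x_v=g_v\otimes\sigma_v$ for some matrix $g_v$. Such an $x_v$ lies in $Sp_4$
if and only if $g_v\in SL_2$, and in $K$ if and only if $g_v\in SU(2)$. For
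adjacent vertices, $x_v$ and $x_w$ commute if and only if $g_v$ and $g_w$
anticommute. The pair of fixed sets is thus $(\AC_n(\C),\AC_n(\R))$. Now
apply (F3) and Proposition \ref{cycle}(a).
\qed

\medskip

Lemmas \ref{descent}, \ref{reduction} and \ref{base} together give the
following.

\begin{proposition}\label{not good}
Let $G$ be connected, and suppose that $[G,G]$ is not a product of copies of
$SL_2$. If $\Gamma$ has a long hole, then $G$ is not $\Gamma$-good.
\end{proposition}

The next two lemmas turn this into statements about Betti numbers and about
character varieties. In both, $X=\Hom(A_\Gamma,G)$ and $Y=\Hom(A_\Gamma,K)$.

\begin{lemma}\label{betti}
If $X$ and $Y$ have the same mod $2$ Betti numbers, then $G$ is
$\Gamma$-good.
\end{lemma}
\Proof The Cartan involution of $G$ defines an action of $\Z/2$ on $X$ with
fixed set $Y$. Take coefficients in $\F_2$ and write
$H^*(B\Z/2)=\F_2[t]$. Since $\dim H^*(X)=\dim H^*(Y)$, the module
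$H^*_{\Z/2}(X)$ is free over $\F_2[t]$ and its reduction modulo $t$ is
$H^*(X)$; see \cite[Chapter VII, Section 1]{Bredon}. By the localization
theorem, the restriction map
\[
H^*_{\Z/2}(X)\to H^*(Y)\otimes\F_2[t]
\]
is then injective. Both sides have the same finite dimension in every
degree, so the map is an isomorphism. Reducing modulo $t$ shows that
$H^*(X)\to H^*(Y)$ is an isomorphism.
\qed

\begin{lemma}\label{stabilize}
Suppose that $G$ is connected and not $\Gamma$-good, and let $F_k$ be the
free group of rank $k$. Then $A_\Gamma*F_k$ is not $G$-flawed for all
sufficiently large $k$.
\end{lemma}
\Proof By (F1), $X$ may be replaced by a finite $K$-CW complex $X_0$ that
contains $Y$. The polar decomposition retracts $G$ onto $K$, equivariantly
for conjugation by $K$. So, by (F2), the relative cohomology of the two
character varieties of $A_\Gamma*F_k$ is the compactly supported cohomology
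of
\[
M=((X_0-Y)\times K^k)/\bar K,\qquad \bar K=K/Z(K).
\]
It suffices to show that this is nonzero with coefficients in $\F_2$.

Put $d=\dim K$, and let $\Sigma\subset K^k$ be the closed set of points with
nontrivial stabilizer in $\bar K$. Each point of $\Sigma$ lies in $Z_K(g)^k$
for some noncentral $g$, and $\dim Z_K(g)\le d-1$ because $K$ is connected.
Hence $\dim\Sigma\le d+k(d-1)$. For large $k$, the space
$N=(K^k-\Sigma)/\bar K$ is therefore a nonempty manifold of dimension at
least $(k-1)d$.

The part $M'$ of $M$ over $N$ is open. It is a fiber bundle over $N$ with
fiber $X_0-Y$ and connected structure group $\bar K$. Let $q$ be the largest
degree in which $H^q_c(X_0-Y)=H^q(X,Y)$ is nonzero. The corner term of the
Leray spectral sequence gives
\[
H_c^{\dim N+q}(M')\cong H_c^{\dim N}(N)\otimes H^q(X,Y)\ne0 .
\]
On the other hand $\dim(M-M')\le\dim X+d+k(d-1)$, which is less than
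$\dim N+q-1$ for large $k$. The long exact sequence for $M'\subset M$ now
shows that $H_c^{\dim N+q}(M)\ne0$.
\qed

\section{Deformation retractions}\label{section retractions}

In this section $G$ need not be connected. The positive results are proved
by first fixing the conjugacy class of every coordinate.

\begin{definition}
For $s\in K^V$, let $\B_\Gamma(s,G)$ be the space of $x\in\Hom(A_\Gamma,G)$
such that $x_v$ is conjugate to $s_v$ in $G$ for every $v$. Define
$\B_\Gamma(s,K)$ in the same way.
\end{definition}

By (F5), $\B_\Gamma(s,K)=\B_\Gamma(s,G)\cap K^V$.

\begin{proposition}\label{local}
Suppose that $\B_\Gamma(s,K)\subset\B_\Gamma(s,G)$ is a weak homotopy
equivalence for every $s\in K^V$. Then so is
$\Hom(A_\Gamma,K)\subset\Hom(A_\Gamma,G)$.
\end{proposition}
\Proof Embed $G$ in $GL_N$ so that $K=G\cap U(N)$. Every $x\in G$ is a
product $x_ex_hx_u$ of commuting elements of $G$, where $x_u$ is unipotent,
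and $x_e$ and $x_h$ act on the generalized $\mu$-eigenspace of $x$ by the
scalars $\mu/|\mu|$ and $|\mu|$. The real powers $x_h^t$ and $x_u^t$ lie in
$G$, and $x_e$ is conjugate to an element of $K$.

Let $K^\#$ be the space of conjugacy classes of $K$, and let
$\kappa(x)\in K^\#$ be the class determined by $x_e$. The map
$\kappa:G\to K^\#$ is continuous. Indeed, characters determine the topology
of $K^\#$, and for an algebraic representation $\rho$ of $G$ the number
$\tr\rho(x_e)$ is the sum of $\mu/|\mu|$ over the eigenvalues of $\rho(x)$.

For $g\in K$, let $U_\epsilon(g)\subset K^\#$ consist of the classes of the
elements $g\exp\eta$, where $\eta$ lies in the Lie algebra of $Z_K(g)$ and
has operator norm less than $\epsilon$. By the slice theorem these sets are
open for small $\epsilon$ and form a neighborhood basis at the class of $g$.
Only such $\epsilon$ will be used. Assume also that $\epsilon<\pi$ and that
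the sectors
\[
\{\lambda re^{i\theta}~|~r>0,\ |\theta|<\epsilon\}
\]
about the distinct eigenvalues $\lambda$ of $g$ are disjoint. For
$0\le t\le1$, define a holomorphic function $f_t$ on their union by
\[
f_t(z)=\lambda\exp(t\log(z/\lambda))
\]
on the sector about $\lambda$, using the principal logarithm.

Suppose that $\kappa(x)\in U_\epsilon(g)$, say $x_e=hg\exp(\eta)h^{-1}$ with
$h\in G$. The spectrum of $x$ lies in the sectors, so the holomorphic
functional calculus defines $f_t(x)$, continuously in $(t,x)$. Evaluating on
generalized eigenspaces gives
\[
f_t(x)=\bigl(hg\exp(t\eta)h^{-1}\bigr)\,x_h^t\,x_u^t ,
\]
and the three factors are the three parts of $f_t(x)$. Thus $f_t(x)\in G$
and $\kappa(f_t(x))\in U_\epsilon(g)$. Moreover $f_1(x)=x$, and $f_0(x)$ is
conjugate to $g$. The homotopy fixes the conjugates of $g$. It preserves
$K$, since for $x\in K$ one can take $h\in K$. Finally $f_t(x)$ is a
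polynomial in $x$, so it commutes with every matrix that commutes with $x$.

Apply these homotopies in all coordinates at once. By the last remark the
relations of $A_\Gamma$ are preserved. Hence the open set
\[
U=\{x\in\Hom(A_\Gamma,G)~|~\kappa(x_v)\in U_{\epsilon_v}(s_v)
\text{ for all }v\}
\]
deformation retracts onto $\B_\Gamma(s,G)$, and the same homotopy retracts
$U\cap K^V$ onto $\B_\Gamma(s,K)$. So $U\cap K^V\subset U$ is a weak
equivalence. The sets $U$ cover $\Hom(A_\Gamma,G)$, and the intersection of
two of them is a union of sets of the same kind. By McCord's theorem
\cite[Theorem 6]{McCord}, a map that is a weak equivalence over each member
of such an open cover is a weak equivalence.
\qed

\begin{lemma}\label{clique}
Let $\Delta$ be a complete graph. Then $\B_\Delta(s,G)$ is a disjoint union
of open $G$-orbits, and each of them meets $\B_\Delta(s,K)$ in a single
$K$-orbit. The inclusion $\B_\Delta(s,K)\subset\B_\Delta(s,G)$ is a homotopy
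equivalence.
\end{lemma}
\Proof Let $\Delta$ have $m$ vertices and take $x\in\B_\Delta(s,G)$. A
Zariski tangent vector at $x$ gives a $1$-cocycle of $\Z^m$ with values in
the Lie algebra $\mathfrak g$, whose restriction to each of the $m$
coordinate subgroups is a coboundary. The $x_v$ are commuting semisimple
elements, so $\mathfrak g$ is a sum of characters of $\Z^m$. A nontrivial
character has no first cohomology,\ and on the trivial summand the cocycle
vanishes on every generator. So the cocycle is a coboundary, and the orbit
of $x$ is open.

The $x_v$ commute and each lies in a compact subgroup. They therefore
generate a relatively compact group, and $x$ is conjugate to a tuple $y$ in
$K$. By (F5) the orbit meets $K^m$ in $K/Z_K(y)$, and
$K/Z_K(y)\to G/Z_G(y)$ is a homotopy equivalence.
\qed

\begin{proposition}\label{retraction}
Suppose that one of the following holds.
\begin{enumerate}
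\item[(i)] $\Gamma$ is chordal.
\item[(ii)] $G=Z(G)\cdot G'$, where $G'$ is a normal subgroup isomorphic to
$SL_2^r$ for some $r\ge0$.
\end{enumerate}
Then $\Hom(A_\Gamma,K)$ is a $K$-equivariant strong deformation retract of
$\Hom(A_\Gamma,G)$, and $A_\Gamma$ is $G$-flawed.
\end{proposition}
\Proof The first step is to verify the hypothesis of Proposition
\ref{local}.

In case (i) this goes by induction on the number of vertices. Complete
graphs are covered by Lemma \ref{clique}. Any other chordal graph is a union
of two proper induced subgraphs $\Gamma'$ and $\Gamma''$ whose intersection
$\Delta$ is complete, possibly empty \cite{Dirac}. Then
\[
\B_\Gamma(s,G)=\B_{\Gamma'}(s,G)\times_{\B_\Delta(s,G)}\B_{\Gamma''}(s,G),
\]
and likewise for $K$. The maps to $\B_\Delta$ are equivariant, and their
target is a disjoint union of open orbits. So they are fiber bundles over
each orbit, and both fiber products are homotopy pullbacks. The claim for
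$\Gamma$ follows from the claims for $\Gamma'$, $\Gamma''$ and $\Delta$.

In case (ii), identify $K\cap G'$ with $SU(2)^r$, so that
$K=(K\cap Z(G))\cdot SU(2)^r$. Write $s_v$ as a central element times
$(s_{v,1},\dots,s_{v,r})$. Then $\B_\Gamma(s,G)$ is a product of $r$ spaces
of the same kind for $SL_2$, compatibly with the compact subspaces. So
assume that $G=SL_2$. Vertices with $s_v=\pm1$ impose no condition and can
be deleted. A noncentral element of $SL_2$ has abelian centralizer, so the
coordinates in each connected component of the remaining graph commute
pairwise. Thus $\B_\Gamma(s,G)$ is a product of spaces attached to complete
graphs, and Lemma \ref{clique} applies.

Hence $\Hom(A_\Gamma,K)\subset\Hom(A_\Gamma,G)$ is a weak equivalence in
both cases. Now let $H\subset K$ be a closed subgroup. The inclusion of
$H$-fixed sets is
\[
\Hom(A_\Gamma,Z_K(H))\subset\Hom(A_\Gamma,Z_G(H)).
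\]
Hypothesis (i) does not involve $G$. Hypothesis (ii) passes to $Z_G(H)$,
because this group equals $Z(G)\cdot(M_1\times\dots\times M_r)$, where each
$M_j$ is either $SL_2$ or abelian. By (F5), the inclusion is therefore a
weak equivalence on all fixed sets. The equivariant Whitehead theorem and
(F1) give the required deformation retraction.

Dividing by $K$ and using (F2) shows that
$\Rep(A_\Gamma,K)\subset\Rep(A_\Gamma,G)$ is a homotopy equivalence. This is
a semialgebraic pair with compact subspace, so by (F1) the subspace is a
strong deformation retract.
\qed

\section{Proofs of the main theorems}

\begin{theorem1*}
Let $G$ be a connected complex reductive group and let $\Gamma_0$ be any
graph with a long hole. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $[G,G]$ is isomorphic to $SL_2(\C)^r$ for some $r\ge 0$.
\item[(b)] For every graph $\Gamma$, the space $\Hom(A_\Gamma,K)$ is a
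$K$-equivariant strong deformation retract of $\Hom(A_\Gamma,G)$.
\item[(c)] Every right-angled Artin group is $G$-flawed.
\item[(d)] $\Hom(A_{\Gamma_0},K)$ and $\Hom(A_{\Gamma_0},G)$ have the same
mod $2$ Betti numbers.
\end{enumerate}
If they fail, then the free product of $A_{\Gamma_0}$ with a free group of
sufficiently large rank is not $G$-flawed.
\end{theorem1*}
\Proof If (a) holds, then Proposition \ref{retraction}(ii) gives (b) and
(c), and (b) implies (d). Suppose that (a) fails. By Proposition
\ref{not good}, $G$ is not $\Gamma_0$-good, so (b) fails, and (d) fails by
Lemma \ref{betti}. By Lemma \ref{stabilize}, $A_{\Gamma_0}*F_k$ is not
$G$-flawed for large $k$. This is the right-angled Artin group of $\Gamma_0$
with $k$ isolated vertices added, so (c) fails too.
\qed

\begin{theorem2*}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item[(a)] If $\Gamma$ is chordal, then $\Hom(A_\Gamma,K)$ is a
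$K$-equivariant strong deformation retract of $\Hom(A_\Gamma,G)$ for every
complex reductive group $G$, connected or not. Moreover $A_\Gamma$ is
flawed.
\item[(b)] If $\Gamma$ has a long hole, then $A_\Gamma$ is not
$PGL_2(\C)$-flawed.
\end{enumerate}
In particular, if $\Gamma$ has no induced cycle of length four, then
$A_\Gamma$ is flawed if and only if $\Gamma$ is chordal.
\end{theorem2*}
\Proof Part (a) is Proposition \ref{retraction}(i). For (b), let $\Gamma_n$
be a long hole in $\Gamma$. The inclusion of character varieties for
$A_{\Gamma_n}$ is a retract of the one for $A_\Gamma$, so it suffices to
show that the former is not a homotopy equivalence. By
(\ref{decomposition}), the space $\O_n(\C)\git PGL_2$ is open and closed in
$\Rep(A_{\Gamma_n},PGL_2)$, and it meets $\Rep(A_{\Gamma_n},PU(2))$ in
$\O_n(\R)/PU(2)$. These two spaces have different Euler characteristics by
Proposition \ref{cycle}(b). The last assertion follows from (a) and (b).
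\qed

\medskip

When induced squares are allowed the situation is more complicated, because
a long hole can appear after passing to a subgroup of index two. The
subgroups in question are the doubles along stars used in \cite{KK}. As an
example, let $\Pi$ be the triangular prism, with triangles $a_1a_2a_3$ and
$b_1b_2b_3$ and further edges $a_ib_i$. This graph has no long hole.

\begin{proposition}\label{prism}
The spaces $\Hom(A_\Pi,U(6))$ and $\Hom(A_\Pi,GL_6)$ have different mod $2$
Betti numbers.
\end{proposition}
\Proof By Lemma \ref{betti} it is enough to show that $GL_6$ is not
$\Pi$-good. Let $J=\diag(1,1,1,-1,-1,-1)$, and consider the involution of
$\Hom(A_\Pi,GL_6)$ that conjugates every coordinate by $J$ and then changes
the sign of $x_{a_1}$. In $3\times3$ blocks, its fixed points have the form
\[
x_{a_1}=\begin{pmatrix}0&g\\h&0\end{pmatrix},\qquad
x_w=\begin{pmatrix}y_w&0\\0&y'_w\end{pmatrix}\quad(w\ne a_1).
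\]
Conjugation by $\diag(1,h)^{-1}$ identifies the fixed set with the product
of $GL_3$ and the subspace where $h=1$. On that subspace, $x_w$ commutes
with $x_{a_1}$ exactly when $y_w=y'_w$ and $y_w$ commutes with $g$.

The fixed set is thus $GL_3\times\Hom(A_{\Pi'},GL_3)$, where $\Pi'$ consists
of two copies of $\Pi$ glued along $\{a_1,a_2,a_3,b_1\}$. Its unitary part
is $U(3)\times\Hom(A_{\Pi'},U(3))$. If $GL_6$ were $\Pi$-good, then $GL_3$
would be $\Pi'$-good by (F3) and the K\"unneth theorem. But if $b_3'$ denotes
the second copy of $b_3$, then $a_2,b_2,b_1,b_3',a_3$ is an induced pentagon
in $\Pi'$. This contradicts Proposition \ref{not good}.
\qed

\end{document}
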